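\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.2cm,top=2.4cm,bottom=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\T}{\mathbb T^2}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}

\title{Global Strong Solutions to the Two-Dimensional Full Compressible Navier--Stokes Equations with Constant or Logarithmic Heat Conductivity and Large Initial Data}
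\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous, heat-conducting ideal gas on the two-dimensional torus, with constant shear viscosity and bulk viscosity $\lambda(\rho)$. The known large-data results need a heat conductivity $\kappa$ that grows like a power of the temperature. We remove this requirement in three regimes: $\lambda=\rho^\beta$ with $\beta>1$ and $\kappa\ge c\log^a(e+\theta)$ with $a>2$; the same $\lambda$ with a sufficiently large constant $\kappa$; and an arbitrary constant $\kappa>0$, when $\lambda$ grows fast enough or is singular at a maximal density. In each regime, arbitrarily large data, possibly with vacuum, generate a global strong solution that converges exponentially to equilibrium. We also show that for every constant $\kappa>0$ and every $\lambda\ge0$, a smooth solution persists as long as its density is bounded above. The main new tool is a backward-in-time monotonicity formula for the temperature.
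\end{abstract}

\section{Introduction and main results}

On $\T=\mathbb R^2/\mathbb Z^2$, the density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting ideal gas satisfy
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
\rho(u_t+u\cdot\na u)+\na P=\mu\Delta u+\na\big((\mu+\lambda(\rho))\div u\big),\\
c_v\rho(\theta_t+u\cdot\na\theta)-\div(\kappa(\theta)\na\theta)=Q-P\div u.
\end{cases}
\end{equation}
Here $P=\rho\theta$, $Q=2\mu|D(u)|^2+\lambda(\div u)^2$, $D(u)$ is the symmetric part of $\na u$, and $\mu,c_v$ are positive constants. We prescribe
\begin{equation}\label{ic}
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0).
\end{equation}
The bulk viscosity $\lambda\ge0$ belongs to $C^1([0,\rho^*))\cap C^\infty((0,\rho^*))$, where $0<\rho^*\le\infty$. With $h=2\mu+\lambda$, we assume that for some $a_0>0$
\begin{equation}\label{lam}
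r\le a_0(\mu+\lambda(r)),\qquad r(1+r)|\lambda'(r)|\le a_0h(r)^2\qquad(0<r<\rho^*),
\end{equation}
and we set $\Lambda(r)=\int_{r_{\rm ref}}^rh(s)s^{-1}ds$ for a fixed $r_{\rm ref}\in(0,\rho^*)$. The conductivity has the form
\begin{equation}\label{kap}
\kappa=\nu k,\qquad \nu>0,\quad k\in C^\infty([0,\infty)),\quad k(0)=1,\quad 0\le\theta k'(\theta)\le a_0k(\theta).
\end{equation}

In one dimension, global solvability for large data and constant coefficients goes back to Kazhikhov and Shelukhin \cite{KS}. In higher dimensions there are global results near equilibrium \cite{MN}, for small energy \cite{Hoff97,HL18}, and for weak solutions with other pressure laws \cite{Fe}. In the plane, smooth solutions with constant coefficients are known to continue while one controls $\na u$ (Jiang and Ou \cite{JO}), the upper bounds of both $\rho$ and $\theta$ (Fang, Zi and Zhang \cite{FZZ}), or $\div u$ (Wang \cite{Wang}). For barotropic flow, Desjardins \cite{De} showed that an upper bound for the density already controls the $H^1$ norm of the velocity.

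For planar barotropic flow with $\lambda=\rho^\beta$, Vaigant and Kazhikhov \cite{VK} obtained global strong solutions with large data when $\beta>3$. Huang and Li \cite{HL16} reached $\beta>4/3$, and Fan, Jiang, Li and L\"u \cite{FJLL} reached $\beta>1$. The case $\beta=1$ is treated in \cite{LLY,FHL}, and flows with transported entropy in \cite{FH}. The work closest to ours is that of Lei and Song \cite{LS,LS2}, who solved the full system \eqref{ns} with $\kappa=\kappa_0\theta^\alpha$. They allow every $\alpha>0$ when $\beta>1$, and nearly linear $\lambda$ when $\alpha$ is large enough.

The condition $\alpha>0$ has a structural role. The pressure work enters the heat equation as a sink of size $\rho\theta^2$. In two dimensions this sink is subcritical for $\alpha>0$ and exactly critical for $\alpha=0$. Our purpose is to treat constant conductivity, and conductivities that exceed it only by a logarithm.

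\begin{definition}[Coefficient classes]\label{def}
Assume \eqref{lam} and \eqref{kap}. We call $\lambda$ \emph{superlinear} if $\rho^*=\infty$ and $cr^\beta\le\lambda(r)\le Cr^b$ for large $r$, with $c>0$ and $1<\beta\le b$. We consider three conditions.

\smallskip\noindent\textup{(A) Logarithmic conductivity.} $\lambda$ is superlinear, and $\kappa(\theta)\ge c\log^a(e+\theta)$ for some $c>0$ and $a>2$.

\smallskip\noindent\textup{(B) Large constant conductivity.} $\lambda$ is superlinear and $\kappa\equiv\nu\ge\nu_*$. The threshold $\nu_*$ depends only on $\mu,c_v,\lambda$ and on upper bounds for $\|\rho_0\|_{L^\infty}$, $(\int\rho_0)^{-1}$, $\|u_0\|_{H^1}$, $\|\theta_0\|_{L^\infty}$ and $\|1/\theta_0\|_{L^\infty}$.

\smallskip\noindent\textup{(C) Arbitrary constant conductivity.} $\kappa$ is any positive constant, or more generally is bounded, and
\[
\limsup_{r\uparrow\rho^*}\frac{\log\log\Lambda(r)}{r}=\infty .
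\]
\end{definition}

\begin{remark}\normalfont
Typical admissible pairs are the following.
\begin{center}
\begin{tabular}{llc}\hline
$\lambda(\rho)$&$\kappa(\theta)$&Case\\\hline
$\rho^\beta$, $\beta>1$&$\nu\log^a(e+\theta)$, $a>2$, any $\nu>0$&(A)\\
$\rho^\beta$, $\beta>1$&constant $\nu\ge\nu_*$&(B)\\
$\exp\exp(\rho^2)$&any constant $\nu>0$&(C)\\
$\rho(\rho^*-\rho)^{-\gamma}$, $\gamma\ge1$, $\rho^*<\infty$&any constant $\nu>0$&(C)\\\hline
\end{tabular}
\end{center}
None of them is covered by \cite{LS}. Viscosities that are singular at a maximal density occur in models of congested flow; see \cite{BNP}.
\end{remark}

We write $\int f=\int_{\T}f\,dx$, $\|f\|_p=\|f\|_{L^p(\T)}$, $\dot f=f_t+u\cdot\na f$, $\na^\perp=(\partial_2,-\partial_1)$, $\curl v=\na^\perp\cdot v$, and
\[
d=\div u,\qquad\omega=\curl u,\qquad G=hd-P,\qquad K=K(\theta)=\int_0^\theta k(s)\,ds .
\]
A solution is \emph{strong} if the derivatives in \eqref{ns} are locally integrable for $t>0$, the equations hold almost everywhere, and \eqref{ic} is attained in the sense of distributions.

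\begin{theorem}\label{th1}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Let $q>2$ and
\[
0\le\rho_0\in W^{1,q},\quad\|\rho_0\|_\infty<\rho^*,\quad M_0=\int\rho_0>0,\quad u_0\in H^1,\quad\theta_0\in L^\infty,\quad\inf\theta_0>0 .
\]
Then \eqref{ns}--\eqref{ic} has a global strong solution such that, for $0<\tau<T<\infty$,
\begin{equation}\label{reg}
\begin{gathered}
\rho\in L^\infty(0,T;W^{1,q}),\qquad u\in L^\infty(0,T;H^1),\qquad\theta\in L^2(0,T;H^1),\\
u,\theta\in L^\infty(\tau,T;H^2),\qquad u_t,\theta_t\in L^2(\tau,T;H^1).
\end{gathered}
\end{equation}
There are constants $\bar r<\rho^*$ and $c,C>0$, independent of time, such that
\begin{equation}\label{unif}
0\le\rho\le\bar r\ \text{ and }\ \theta\ge c\quad(t>0),\qquad\theta\le C\quad(t\ge1).
\end{equation}
Put $u_\infty=M_0^{-1}\int\rho_0u_0$ and $\theta_\infty=(c_vM_0)^{-1}\int\rho_0(c_v\theta_0+\frac12|u_0-u_\infty|^2)$. For each $p<\infty$ there are $C_p,c_p>0$ with
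\begin{equation}\label{decay}
\|\rho-M_0\|_p+\|u-u_\infty\|_{W^{1,p}}+\|\theta-\theta_\infty\|_{W^{1,p}}\le C_pe^{-c_pt}\qquad(t\ge1).
\end{equation}
For smooth data with $\rho_0>0$, the solution is smooth and is the only smooth solution.
\end{theorem}

The second theorem needs neither \eqref{lam} nor any growth of $\lambda$. In particular it applies to constant viscosities, where it removes the temperature from the criterion of \cite{FZZ} for smooth periodic solutions without vacuum.

\begin{theorem}\label{th2}
Let $\kappa>0$ be constant and $0\le\lambda\in C^1([0,\infty))\cap C^\infty((0,\infty))$. Let $(\rho,u,\theta)$ be the smooth solution with smooth data $\rho_0,\theta_0>0$ and $u_0$, and let $T^*$ be its lifespan. If $\rho$ is bounded on $\T\times[0,T^*)$, then $T^*=\infty$, and \eqref{unif} and \eqref{decay} hold.
\end{theorem}

\begin{remark}\normalfont
One would like global existence for $\lambda=\rho^\beta$ and \emph{every} constant $\kappa>0$. We do not prove this. Theorem \ref{th2} reduces it to a density bound, and (A) and (B) prove two nearby statements. Unlike \cite{LS}, we do not treat boundaries, the whole plane, nearly linear $\lambda$ or $\kappa(0)=0$, and we do not discuss uniqueness in the presence of vacuum. No compatibility condition on the data is needed here.
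\end{remark}

The new point is Proposition \ref{key}. For any time $t_0$, the integral
\[
\int\frac{\rho\theta}{1+b_0(t_0-t)\theta}
\]
is bounded and increasing in $t$. Its derivative controls the dissipation at temperatures below $1/(t_0-t)$. This produces a time $t_1<t_0$ at which the solution is small, outside a tiny hot set, on the scale $t_0-t_1$. A short-time estimate then carries regularity from $t_1$ to $t_0$. The resulting bounds depend on $\sup\rho$ but not on $\sup\lambda(\rho)$, and no bound for the total dissipation is used.

Several ingredients come from earlier work. Finding a good scale from a backward monotone quantity is familiar from geometric flows \cite{St}. The splitting of the velocity in Lemma \ref{short} follows Hoff \cite{Hoff02}, and \eqref{log1} is a variant of an inequality of Desjardins \cite{De}. From \cite{LS} we take the corrected acceleration $w$, the thermal energy $\frac12Z-\int KQ$, the logarithmic functional $W$, the use of temperature bands, and the arguments of Section \ref{high}. We rederive them because our coefficients are different.

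\section{Preliminaries}

\begin{lemma}\label{local}
Smooth data with $0<\rho_0<\rho^*$ and $\theta_0>0$ give a unique smooth solution on a maximal interval. It extends beyond any finite time near which the following hold: $\rho$ and $\theta$ stay in compact subsets of $(0,\rho^*)$ and $(0,\infty)$; $\rho$ is bounded in $W^{1,p}$ for all $p<\infty$; and $u,\theta$ are bounded in $H^2$.
\end{lemma}

Local existence is classical \cite{Nash,Tani}. Under the listed bounds, both parabolic equations have H\"older continuous leading coefficients and right sides in every $L^p$. The $W^{2,1}_p$ estimates and successive differentiation then bound all derivatives.

We use the Gagliardo--Nirenberg and Trudinger \cite{Tr} inequalities
\begin{equation}\label{gn}
\|\psi\|_p\le C\sqrt p\,\|\psi\|_2^{2/p}\|\psi\|_{H^1}^{1-2/p}\quad(p\ge2),\qquad\int\exp\big(c\psi^2/\|\psi\|_{H^1}^2\big)\le C,
\end{equation}
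and the Poincar\'e inequality $\|\psi\|_{H^1}\le C_{|E|}(\|\na\psi\|_2+\|\psi\|_{L^2(E)})$ for $|E|>0$. The Jacobian estimate \cite{CLMS} reads
\begin{equation}\label{jac}
\Big|\int\psi\,\na f_1\cdot\na^\perp f_2\Big|\le C\|\na\psi\|_2\|\na f_1\|_2\|\na f_2\|_2 .
\end{equation}
It applies to $\cJ(u,v)=\div u\div v-\partial_iu^j\partial_jv^i$, which is a sum of two Jacobians. For $q>2$ we also have the Beale--Kato--Majda inequality \cite{BKM}
\begin{equation}\label{bkm}
\|\na u\|_\infty\le C(1+\|d\|_\infty+\|\omega\|_\infty)\log(e+\|\na^2u\|_q).
\end{equation}

\begin{lemma}
Let $f\ge0$, $1<r\le2$, $r'=r/(r-1)$ and $M\ge1$. Then
\begin{gather}
\int f\psi^2\le C_r\|f\|_1\|\psi\|_{H^1}^2\log\Big(e+\frac{\|f\|_r}{\|f\|_1}\Big(\frac{\|\psi\|_2}{\|\psi\|_{H^1}}\Big)^{2/r'}\Big),\label{log1}\\
\|\psi\|_\infty\le C\min\big\{\Xi(\psi),\ \|\psi\|_{H^1}\log(e+M)+M^{-1}\Xi(\psi)\big\},\label{log2}
\end{gather}
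where $\Xi(\psi)=\|\psi\|_2^{1/3}\|\psi\|_{W^{1,4}}^{2/3}$.
\end{lemma}

\begin{proof}
Write the logarithm in \eqref{log1} as $\log(e+x)$. For $p\ge r'$, H\"older's inequality and \eqref{gn} give
\[
\int f\psi^2\le\|f\|_{p'}\|\psi\|_{2p}^2\le Cp\,x^{r'/p}\|f\|_1\|\psi\|_{H^1}^2 .
\]
Take $p=r'\log(e+x)$.

For \eqref{log2} we argue as in \cite{BG}. The $j$th Littlewood--Paley block of $\psi$ is at most $C\min\{2^j\|\psi\|_2,\|\psi\|_{H^1},2^{-j/2}\|\psi\|_{W^{1,4}}\}$. The first and third bounds both equal $\Xi(\psi)$ at some real $j_0$. Sum these two over all $j$, or only over $|j-j_0|>2\log_2M$, using the middle bound for the remaining $j$.
\end{proof}

The function $x\mapsto x\log(e+y/x)$ is increasing, so $\|f\|_1$ in \eqref{log1} may be replaced by any upper bound. Moreover,
\begin{equation}\label{elem}
x\log(e+y/x)\le x\log(e+y/z)+z\qquad(x,y,z>0).
\end{equation}

\section{A priori estimates on the torus}

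Let $(\rho,u,\theta)$ be a smooth solution on $[0,T]$ with $\rho,\theta>0$, and assume \eqref{lam} and \eqref{kap}. After a Galilean transformation, $\int\rho u=0$. Fix $\|\rho_0\|_\infty\le r_0<r_1<r_2<\rho^*$.

Constants $c,C$ may depend on $\mu,c_v,\lambda,k$, the $r_i$, the bounds listed in (B), and a positive lower bound for $\nu$. They do not depend on $T$, on $\inf\rho_0$, or on $R$. Here $R$ is any number with
\[
R\ge R_0,\qquad\rho\le R\ \text{ on }\T\times[0,T],
\]
and $R_0$ is a sufficiently large constant. We set
\begin{gather*}
\cA(v)=\int\big(h(\div v)^2+\mu(\curl v)^2\big),\qquad\cD=\cA(u)=\int Q,\qquad\eta=\int\Big(\frac Q\theta+\frac{\kappa|\na\theta|^2}{\theta^2}\Big),\\
\Theta=\int\rho\theta^2,\qquad H=\int\rho\int_0^\theta K(s)\,ds,\qquad N=1+\cD+\Theta,\qquad S=1+\cD+H,\\
X=\int\rho|\dot u|^2,\qquad Z=\nu\|\na K\|_2^2,\qquad L=\log(R+N+X+Z).
\end{gather*}
By \eqref{kap}, $k\ge1$, $k(2\theta)\le Ck(\theta)$, $K\asymp\theta k$ and $H\asymp\int\rho\theta^2k$. By \eqref{lam} and $Q\ge(\mu+\lambda)d^2$,
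\begin{equation}\label{pt}
1+\rho\le Ch,\qquad hd^2\le2Q,\qquad|Pd|\le\tfrac12Q+\frac{P^2}{2(\mu+\lambda)}\le\tfrac12Q+\tfrac{a_0}2\rho\theta^2 .
\end{equation}

\subsection{Low-order estimates}

\begin{lemma}\label{basic}
We have
\begin{equation}\label{ent}
\sup_t\int\rho\big(|u|^2+\theta+|\log\theta|+\log(1+\rho)\big)+\int_0^T\eta\,dt\le C .
\end{equation}
The sets $\{\theta\le C\}$, $\{\theta\ge c\}$ and $\Gamma=\{\rho\le r_1\}$ have measure at least $c$. The mean temperature $m=M_0^{-1}\int\rho\theta$ is at least $c$, and
\begin{equation}\label{floor}
\theta\ge c/\log R .
\end{equation}
\end{lemma}

\begin{proof}
Mass and energy are conserved, and $\frac d{dt}\int\rho(c_v\log\theta-\log\rho)=\eta$. This gives \eqref{ent}. By Chebyshev's inequality, half of the mass lies in $\{c\le\theta\le C,\ \rho\le C\}$, and $|\Gamma|\ge1-r_0/r_1$. Jensen's inequality gives $m\ge c$. From \eqref{ent}, \eqref{gn} and $xy\le x\log(1+x)+e^y$ we also obtain
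\begin{equation}\label{poin}
\int\rho\psi^2\le C\|\psi\|_{H^1}^2,\qquad\|\psi\|_{H^1}^2\le C\Big(\|\na\psi\|_2^2+\Big(\int\rho\psi\Big)^2\Big).
\end{equation}

By \eqref{pt}, $y=1/\theta$ satisfies $c_v\rho\dot y-\div(\kappa\na y)\le C\rho$. Let $z=(y-C)_+$, with $C$ so large that $z(0)=0$ and $z$ vanishes on a set of measure at least $c$. For $p\ge2$,
\[
\frac d{dt}\int\rho z^p+c\|z^{p/2}\|_{H^1}^2\le Cp\int\rho z^{p-1}.
\]
With \eqref{poin} this gives $y_p:=\sup_t\int\rho z^p\le(Cp)^p$. Since $\int\rho z^p\le CR^{1/3}y_{p/2}^{2/3}\|z^{p/2}\|_{H^1}^{4/3}$, it also gives $1+y_p\le Cp^3R(1+y_{p/2})^2$. Iterating as in \cite{Al}, starting from $p=\log R$, yields $\|z\|_\infty\le C\log R$.
\end{proof}

The momentum equation reads $\rho\dot u=\na G+\mu\na^\perp\omega$, so $\|\na G\|_p+\|\na\omega\|_p\le C_p\|\rho\dot u\|_p$. We have $\int G^2/h\le CN$, and $h\le C$ on $\Gamma$. Hence
\begin{equation}\label{ell}
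\|G\|_{H^1}^2\le C(N+RX),\qquad\|u\|_{H^1}^2\le C\cD,\qquad\Theta+\|\theta\|_{H^1}^2+\|K\|_{H^1}^2\le C(1+Z).
\end{equation}
Following \cite{LS}, put $\zeta=\na\Delta^{-1}\cJ(u,u)$ and $w=\dot u+\zeta$. Then $\div w=\xi:=\dot d+d^2$ and $\curl w=\dot\omega+d\omega$. Define
\[
B_1=\int\rho k\dot\theta^2,\qquad B_2=\int(h\xi^2+|\na w|^2),\qquad B=B_1+B_2 .
\]
Finally, let $h_R=\sup_{\T\times[0,T]}h(\rho)$ and $\ell=\min\{L,\log(R+h_R)\}$.

\begin{lemma}\label{diff}
On some time interval, let $\cR(t)\ge R\ell+L$ be locally Lipschitz and nonincreasing. Set
\[
g=N+\cR\cD,\qquad Y=1+X+Z+\cR\cD^2 .
\]
Then, for $0<\ve<1$ and a functional $\hat Y\asymp Y$,
\begin{gather}
\int K(Q+|Pd|)\le\ve Z+C_\ve gN,\qquad c_vH'+\tfrac12Z\le CgN,\label{dH}\\
\cD'+X\le2\int P\xi+C\int\theta Q+CgN,\label{dD}\\
S'+c(X+Z)\le C\sqrt{SB}+CgS,\label{dS}\\
\hat Y'+cB\le CgY,\label{dY}\\
\|\dot u\|_{H^1}^2+R^{-1}\|\nu\Delta K\|_2^2\le C(B+gY),\qquad H^2\le C(1+Z)L .\label{aux}
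\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the nonlinear terms.} Since $Q\le C(|\na u|^2+G^2+P^2)$, \eqref{ell} and the div--curl estimate give $\|Q\|_2\le CR^2(N+X+Z)$. Thus \eqref{log1} and \eqref{elem} yield
\begin{equation}\label{KQ}
\int\theta^2Q\le\int K^2Q\le C(1+L\cD)(1+Z).
\end{equation}
Now $\int K(Q+|Pd|)\le C(N\int K^2Q)^{1/2}$ and $c_vH'+Z=\int K(Q-Pd)$, which proves \eqref{dH}. The bound for $H$ in \eqref{aux} follows from $H^2\le C\int\rho\theta K^2$ and \eqref{log1} with $f=\rho\theta$.

Let $O=\{|G|>2P\}$ and $f=hd^2\one_O$. Then
\begin{equation}\label{split}
\frac{h|d|}{1+\rho}\le3\theta+2|G|\one_O,\qquad\|f\|_1\le\cD,\qquad\|f\|_2\le C\|G\|_4^2\le C\|G\|_2\|G\|_{H^1}.
\end{equation}
Also $\|G\|_2^2\le CN\min\{h_R,1+RX\}$. By \eqref{log1}, and \eqref{elem} with $z=N/R$,
\begin{equation}\label{fG}
\int fG^2\le C(N+RX)(\ell\cD+N/R)\le Cg(N+X).
\end{equation}
Put $\Pi=|\na u|^2+h^{3/2}d^2/(1+\rho)$, so that $\sqrt h\,d^2+h^{-1/2}\rho|\lambda'|d^2\le C\Pi$. Using $\|\omega\|_4^4\le CR\cD X$, the div--curl estimate and \eqref{KQ}--\eqref{fG}, we get
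\begin{equation}\label{Pi}
\|\Pi\|_2^2+\int K^2Q\le CgY .
\end{equation}

\emph{Step 2: the first-order energy.} Suppose that $\rho\dot v=\na G_v+\mu\na^\perp\curl v$, where $G_v=h\div v-P_v$ and the dot still refers to $u$. Let $\xi_v=(\div v)^{\textstyle\cdot}+d\div v$, so that $\div\dot v=\xi_v-\cJ(u,v)$. Testing with $\dot v$ gives
\begin{equation}\label{id}
\tfrac12\cA(v)'+\int\rho|\dot v|^2=\int P_v\xi_v+\int G_v\cJ(u,v)-\tfrac12\int(h+\rho\lambda')d(\div v)^2+E_v,
\end{equation}
where $|E_v|\le C\int|\na u||\na v|^2$ and $E_u=-\frac\mu2\int d\omega^2$.

Take $v=u$. By \eqref{jac}, the second and fourth terms on the right are at most $C\sqrt{RX}\,\cD$. By \eqref{lam}, \eqref{split} and \eqref{fG}, the third is at most $C\int\theta Q+C(\cD g(N+X))^{1/2}$. Young's inequality gives \eqref{dD}. Adding \eqref{dH} and using $|\int P\xi|\le C\sqrt{\Theta B_2}$ gives \eqref{dS}.

\emph{Step 3: the acceleration.} By \eqref{jac}, $\|\zeta\|_2\le C\cD$. Also $\|\na\zeta\|_2\le C\|\Pi\|_2$, and so $\|\na\dot u\|_2^2\le C(B_2+gY)$. With \eqref{poin} this bounds $\|\dot u\|_{H^1}$ in \eqref{aux}. A direct calculation gives
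\[
\div\dot\zeta=2\cJ(u,\dot u)-\cJ(u,\zeta),\qquad\curl\dot\zeta=\partial_2u^j\partial_1\zeta^j-\partial_1u^j\partial_2\zeta^j,\qquad\int\dot\zeta=-\int d\zeta .
\]
Hence $\|\dot\zeta\|_2^2\le C\cD(B_2+\|\Pi\|_2^2)$ by \eqref{jac}.

Apply $\partial_t+\div(u\,\cdot)$ to the momentum equation and test with $w$. Since $\dot G+dG=h\xi-\rho\lambda'd^2-\rho\dot\theta$,
\begin{multline*}
\frac12\frac d{dt}\int\rho|w|^2+\cA(w)=\int(\rho\lambda'd^2+\rho\dot\theta+Gd)\xi-\int G\cJ(u,w)\\
+\int\rho\dot\zeta\cdot w+O\Big(\int|\na u|^2|\na w|\Big).
\end{multline*}
We have $G^2d^2/h\le C(\Pi^2+\theta^2Q)$, $\int\rho^2\dot\theta^2/h\le CB_1$ and $\int\rho|w|^2\le CY$. Therefore \eqref{jac} and \eqref{Pi} give
\begin{equation}\label{dw}
\frac d{dt}\int\rho|w|^2+cB_2\le CB_1+CgY .
\end{equation}

\emph{Step 4: the temperature gradient.} Pointwise, $Q^2+P^2d^2\le CR(\Pi^2+\theta^2Q)$. The heat equation thus gives $\|\nu\Delta K\|_2^2\le CR(B_1+gY)$, completing \eqref{aux}. Testing it with $\dot K=k\dot\theta$ yields
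\[
\Big(\tfrac12Z-\int KQ\Big)'+c_vB_1=-\int K(\dot Q+dQ)-\int Pd\,\dot K+O\Big(\nu\int|\na u||\na K|^2\Big).
\]
The last term is at most $C\sqrt{\cD Z}\,\|\nu\Delta K\|_2$, and the middle term is at most $C(B_1\int K^2Q)^{1/2}$. For the first term we use
\begin{equation}\label{dQ}
|\dot Q+dQ|\le C\sqrt Q\,\big(\sqrt h\,|\xi|+|\na\dot u|+\Pi\big).
\end{equation}
It follows that
\begin{equation}\label{dZ}
\Big(\tfrac12Z-\int KQ\Big)'+\tfrac{c_v}2B_1\le\ve B_2+C_\ve gY .
\end{equation}
By \eqref{dQ} again, $|\cD'|\le C(\cD(B_2+gY))^{1/2}$. Since $\cR'\le0$, we get $(\cR\cD^2)'\le\ve B_2+C_\ve gY$. Set
\[
\hat Y=\int\rho|w|^2+A\Big(\tfrac12Z-\int KQ\Big)+A'(1+\cR\cD^2).
\]
Here $\int\rho|\zeta|^2\le CR\cD^2$, and $\int KQ\le\frac14Z+C(1+L\cD^2)$ by \eqref{KQ}. Choose $A$ large, then $A'$ large, then $\ve$ small. Then $\hat Y\asymp Y$, and \eqref{dw} and \eqref{dZ} give \eqref{dY}.
\end{proof}

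The next lemma is a short-time estimate from a state that is only close to $H^1$.

\begin{lemma}\label{short}
There is $\ve_0>0$ with the following property. Let $0<\tau\le1/3$, $N_0\ge1$ and $R\tau N_0\log(1/\tau)\le\ve_0$. Suppose that $H(t_1)\le N_0$, and that for each $s\in(0,\tau]$ some $v_0\in H^1$ satisfies, at time $t_1$,
\begin{equation}\label{Kf}
\int\rho|u-v_0|^2+s\,\cA(v_0)\le N_0\tau^{1/4}s^{3/4}.
\end{equation}
Then, for $0<s\le\min\{\tau,T-t_1\}$,
\[
\big(sS+s^2(X+Z)\big)(t_1+s)+\int_0^s\sigma^2B(t_1+\sigma)\,d\sigma\le CN_0\tau^{1/4}s^{3/4}.
\]
\end{lemma}

\begin{proof}
Let $t_1=0$ and $n(s)=N_0(\tau/s)^{1/4}$. Consider an interval $(0,s_*]$ on which
\begin{equation}\label{boot}
S\le Mn(s),\qquad X+Z\le s^{-3}.
\end{equation}
These bounds hold for small $s$ by smoothness. We fix the large constant $M$ below, and then take $M^2\ve_0$ small. Then $R\le1/s$ and $Mn(s)\le1/s$, so $\cR=CR\log(1/s)$ is admissible in Lemma \ref{diff}. Since $g\le C\cR S$,
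\[
\int_0^{s_*}g\le CM\ve_0,\qquad\int_0^{s_*}gN\le CM^2\ve_0N_0\le N_0 .
\]
By \eqref{dH}, $\Theta+H\le CN_0$.

Fix $s\le s_*$ and choose $v_0$ as in \eqref{Kf}. At the cost of a factor $2$ we may take it smooth. Let $v$ solve the linear system $\rho\dot v=\na(h\div v)+\mu\na^\perp\curl v$ with $v(0)=v_0$. Write $\alpha=1+\cA(v)$ and $X_v=\int\rho|\dot v|^2$.

As in \eqref{ell}, $\|G_v\|_{H^1}^2\le C(\alpha+RX_v)$. So \eqref{log1} with $f=G_v^2/h$ gives
\[
\|\na v\|_4^4+\int G_v^4/h\le C\alpha(\alpha+RX_v)\log(R+X_v).
\]
By \eqref{lam}, the third term in \eqref{id} is at most $C\int|d|G_v^2\le C(\cD\int G_v^4/h)^{1/2}$. Hence
\[
\tfrac12\alpha'+X_v\le C\big(\cD\alpha(\alpha+RX_v)\log(R+X_v)\big)^{1/2}\le\tfrac14(\alpha+X_v)+CR\cD\alpha\log(R+X_v).
\]
Using $y\log(R+X_v)\le\frac14X_v+Cy\log(R+y)$, we obtain
\[
\alpha'\le C\alpha\big(1+R\cD\log(R+\cD+\alpha)\big).
\]
While $\alpha\le s^{-2}$ on $(0,s)$, the right side is at most $Cg\alpha$. Thus $\alpha\le Cn(s)<s^{-2}$ throughout $(0,s)$.

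The difference $u-v$ satisfies $\frac d{dt}\int\rho|u-v|^2+\cA(u-v)\le C\Theta$. Therefore $\int_0^s\cD\le Cs\,n(s)$, and so
\[
\int_0^sS\le Cs\,n(s).
\]
For small fixed $\delta$, \eqref{dS}, \eqref{dY} and $1+\cR\cD^2\le gS$ show that $F=sS+\delta s^2\hat Y$ satisfies
\[
F'+c\,s^2B\le CS+CgF,\qquad F(0+)=0 .
\]
Gr\"onwall's inequality gives the asserted estimate, with $C$ independent of $M$. Taking $M=2C$ improves both bounds in \eqref{boot}, and continuity finishes the proof.
\end{proof}

Put $t_*=R^{-6}$. Apply Lemma \ref{short} with $t_1=0$, $v_0=u_0$, $N_0=C$ and $\tau=s=t\le t_*$. This gives
\begin{equation}\label{layer}
S\le C,\qquad X+Z\le C/t,\qquad\int_0^ts^2B\,ds\le Ct\qquad(0<t\le t_*).
\end{equation}
By \eqref{aux}, the mean of $\|\dot u\|_{H^1}^2$ over $[t/2,t]$ is at most $Ct^{-2}$. By \eqref{log2}, the mean of $\|G\|_\infty$ is then at most $C(R/t)^{5/6}$. Hence
\begin{equation}\label{layerG}
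\int_0^{t_*}\|G\|_\infty\,dt\le C .
\end{equation}

\begin{proposition}\label{key}
If $k$ is bounded, then $L\le e^{CR}$ on $[t_*,T]$. Consequently, for $I\subset[t_*,T]$ with $|I|\le1$,
\begin{equation}\label{keyb}
\sup_I(S+X+Z)+\int_IB\,dt\le\exp\exp(CR).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t_0\in[t_*,T]$.

\emph{Step 1: monotonicity.} Let $b_0=a_0/c_v$, $\sigma=t_0-t$ and $\Phi=\theta/(1+b_0\sigma\theta)$. Then
\[
\Phi_\theta=(1+b_0\sigma\theta)^{-2},\qquad\Phi_t=b_0\theta^2\Phi_\theta,\qquad\Phi_{\theta\theta}=-2b_0\sigma(1+b_0\sigma\theta)^{-3}.
\]
Test the heat equation with $\Phi_\theta$ and use \eqref{pt}. We find
\begin{equation}\label{mono}
c_v\frac d{dt}\int\rho\Phi\ge\frac12\int\frac{Q+a_0\rho\theta^2}{(1+b_0\sigma\theta)^2}+2b_0\sigma\int\frac{\kappa|\na\theta|^2}{(1+b_0\sigma\theta)^3}.
\end{equation}
Since $0\le\Phi\le\theta$, the right side has integral at most $C$ over $(0,t_0)$.

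For $j\ge j_0=\lceil6\log_2R\rceil$, set $\tau=2^{-j}$, $I_j=[t_0-\tau,t_0-\tau/2]$, $\varphi=1+\tau\theta$ and
\[
\mathcal I_j(t)=\int\frac{Q+\rho\theta^2}{\varphi^2}+\frac1\tau\|\na\varphi^{-1/2}\|_2^2 .
\]
Then \eqref{mono} gives $\sum_j\int_{I_j}\mathcal I_j\,dt\le C$. Next test the heat equation with $1/\varphi$ on $I_j$. Since $\tau^{-1}\log\varphi\le\theta$ and $\rho\theta^2/\varphi\le\rho\theta/\tau$,
\[
\int_{I_j}\|\na\log\varphi\|_2^2\,dt\le C\tau .
\]

\emph{Step 2: a good time.} Let $\ve>0$ be a small constant. Because $\sum1/j$ diverges, some $j\le j_0e^{CR/\ve}$ satisfies $\int_{I_j}\mathcal I_j\,dt\le\ve/(Rj)$. For this $j$, Chebyshev's inequality provides $t_1\in I_j$ with
\[
\mathcal I_j(t_1)\le N_1:=\frac{6\ve}{Rj\tau},\qquad\|\na\log\varphi(t_1)\|_2\le C .
\]
We work at time $t_1$. The set $\{\varphi\le3/2\}$ has measure at least $c$, so \eqref{gn} gives $\|\varphi\|_{60}\le C$.

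The function $((3/2)^{-1/2}-\varphi^{-1/2})_+$ vanishes on that set and is at least $c$ on $\{\varphi>2\}$. Its Dirichlet integral is at most $6\ve/(Rj)$. By \eqref{gn}, if $\ve$ is small,
\[
|\{\varphi>2\}|\le Ce^{-cRj/\ve}\le C\tau^{100}.
\]
Hence, for $n\ge2$,
\begin{equation}\label{tail}
\|\varphi\one_{\{\varphi>n\}}\|_6^2\le n^{-8}\|\varphi\|_{60}^{10}\,|\{\varphi>2\}|^{1/6}\le Cn^{-8}\tau^{16}.
\end{equation}
Since $R\le1/\tau$ and $k$ is bounded, it follows that $H\le C\Theta\le C(1+N_1)$.

\emph{Step 3: removing the hot part of the velocity.} Given $s\le\tau$, put $n=2(\tau/s)^{1/8}$. Write $D(u)=D_1+D_2$ with $D_2=D(u)\one_{\{\varphi>n\}}$. By H\"older's inequality and \eqref{tail},
\[
\int_{\{\varphi\le n\}}Q\le n^2N_1,\qquad\|D_2\|_{3/2}^2\le CN_1\|\varphi\one_{\{\varphi>n\}}\|_6^2\le CN_1s\,\tau^{15}.
\]
We have $\omega=\mathcal TD(u)$ for the operator $\mathcal T=2\Delta^{-1}\curl\div$ of order zero. Let $z$ be the vector field of mean zero with
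\[
\div z=\operatorname{tr}D_2-\frac{\one_\Gamma}{|\Gamma|}\int\operatorname{tr}D_2,\qquad\curl z=\mathcal TD_2,
\]
and put $v_0=u-z$. Then $\int\rho|z|^2\le CR\|D_2\|_{3/2}^2\le CN_1s$. Since $h\le C$ on $\Gamma$,
\[
\cA(v_0)\le C\int_{\{\varphi\le n\}}Q+C\|D_2\|_1^2\le CN_1(\tau/s)^{1/4}.
\]
So \eqref{Kf} holds with $N_0=C(1+N_1)$. Moreover $R\tau N_0\log(1/\tau)\le C(Rj\tau+\ve)\le\ve_0$, for $\ve$ small and $R_0$ large.

Lemma \ref{short} with $s=t_0-t_1\in[\tau/2,\tau]$ now gives $(S+X+Z)(t_0)\le C\tau^{-2}$. Thus $L(t_0)\le Cj\le e^{CR}$. Finally, \eqref{keyb} follows from \eqref{aux} and \eqref{dY} with $\cR=e^{CR}$.
\end{proof}

We turn to the density. Along particle paths,
\begin{equation}\label{path}
\frac d{dt}\Lambda(\rho)=-(P+G).
\end{equation}

\begin{proposition}\label{stiff}
If $k$ is bounded, then $\Lambda(\rho)\le\exp\exp(CR)$ on $\T\times[0,T]$.
\end{proposition}

\begin{proof}
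Let $\cC$ denote any constant of the form $\exp\exp(CR)$. By \eqref{layerG}, \eqref{keyb} and \eqref{aux}, $\int_I\|G\|_\infty dt\le\cC$ whenever $|I|\le1$.

Put $F_0=\sqrt{\cD}+\|\theta-m\|_\infty+\|\na G\|_3$. Average $G=hd-\rho\theta$ over $\Gamma$ and use Morrey's inequality. This shows that $G\ge-r_1m-CF_0$ everywhere. Consequently, for a constant $c_0>0$,
\begin{equation}\label{damp}
P+G\ge(r_2-r_1)m-CF_0\ge c_0-CF_0\qquad\text{where }\rho\ge r_2 .
\end{equation}

For integers $2\le n\le T-2$, let $\eta_n=\int_{n-1}^{n+2}\eta\,dt$. We claim that
\begin{equation}\label{F0}
\int_n^{n+1}F_0\,dt\le\cC\eta_n^\gamma\qquad\text{for an absolute constant }\gamma\in(0,1).
\end{equation}
First, $\cD\le(\eta\int\theta Q)^{1/2}\le\cC\sqrt\eta$. Second, $\|\theta-m\|_2\le CR\|\na\theta\|_1\le\cC\sqrt\eta$ and $\|\na\theta\|_4\le\cC(1+\sqrt B)$, so \eqref{log2} controls $\|\theta-m\|_\infty$. Third, in \eqref{id} with $v=u$, write
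\[
\int P\xi=\Big(\int Pd\Big)'-\int\rho\dot\theta\,d+\int Pd^2 .
\]
Every term on the right of \eqref{id} other than this time derivative is at most $\cC(1+\sqrt B)\sqrt\cD$, and $|\int Pd|\le\cC\sqrt\cD$. Integrating against a time cutoff gives $\int_n^{n+1}X\,dt\le\cC(\int_{n-1}^{n+2}\cD\,dt)^{1/2}$. Since $\|\na G\|_3\le\cC X^{1/6}\|\dot u\|_{H^1}^{2/3}$, \eqref{F0} follows.

By Young's inequality, $C\int_n^{n+1}F_0\,dt\le c_0+\cC\eta_n$. Take a point where $\rho>r_2$, and follow its path back to the last time at which $\rho=r_2$. Use \eqref{damp} on the intervals $[n,n+1]$ as above that lie in this time span. The rest of the span has length at most $6$. Then \eqref{path} gives $\Lambda(\rho)\le\Lambda(r_2)+\cC+\cC\sum_n\eta_n\le\cC$.
\end{proof}

\begin{proposition}\label{power}
Let $\lambda$ be superlinear. Assume either
\begin{itemize}
\item[\textup{(i)}] $\kappa$ is as in \textup{(A)}, or
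\item[\textup{(ii)}] $k\equiv1$, and $\nu\ge\log^3(e+\theta)$ on $\T\times[t_*,T]$.
\end{itemize}
Then $L\le CR\log R$ on $[t_*,T]$. Moreover, there is a constant $R_1$ such that $R\ge R_1$ implies $\rho<R$ on $\T\times[0,T]$. In case \textup{(ii)}, $C$ and $R_1$ are independent of $\nu$.
\end{proposition}

\begin{proof}
In case (ii) put $a=3$. Note that $\ell\le C\log R$.

\emph{Step 1: the total dissipation.} Let $A_j=\{2^j<\theta\le2^{j+1}\}$ and $\cG_j=2^{-j}\int_{A_j}\kappa|\na\theta|^2$. Then $\cG_j\le C2^j\eta$. For a large integer $J$, let $\cG=\sum_{j\ge J}j^{1-a}\cG_{j-1}$.

For $j\ge J$, the function $z_j=(\min\{\theta,2^j\}-2^{j-1})_+$ vanishes on a set of measure at least $c$, and $z_j\ge\theta/4$ on $A_j$. Suppose $0\le f\le C\rho$ and $\int_{A_j}\rho\le m_j$. Then \eqref{log1} gives
\begin{equation}\label{band}
\int_{A_j}f\theta^2\le C_r\,m_j\log\Big(e+\frac{\|f\|_r}{m_j}\Big)\frac{2^j\cG_{j-1}}{\kappa(2^j)} .
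\end{equation}
We may always take $m_j=C2^{-j}$. For $f=\rho^2/h$ we have $f^r\le C\rho$ if $r$ is close to $1$, because $\beta>1$. Also $\kappa(2^j)\ge cj^a$ whenever $A_j$ is nonempty. Therefore
\[
\int_{\{\theta>2^J\}}\frac{P^2}{\mu+\lambda}\le C_1\cG,\qquad\text{with $C_1$ independent of $J$.}
\]

Let $\phi(\theta)$ vanish on $[0,2^J]$ and rise linearly to $1$ at $2^{J+1}$. On $(2^j,2^{j+1})$ with $j>J$, give it the slope $-(C_1+1)2^{-j}j^{1-a}$. Since $a>2$, we can fix $J$ so that $\phi\ge\frac12$ on $[2^{J+1},\infty)$. Testing the heat equation with $\phi(\theta)$ gives
\[
c_v\frac d{dt}\int\rho\int_0^\theta\phi\ \ge\ \frac12\int\phi Q+\cG-C\eta .
\]
Together with $\int_{\{\theta\le2^{J+1}\}}Q\le C\eta$, this yields
\begin{equation}\label{diss}
\int_{t_*}^T(\cD+\cG)\,dt\le C .
\end{equation}

Set $\tilde N=\cD+S/\log^a(e+S)$ in case (i), and $\tilde N=S$ in case (ii). We claim that
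\begin{equation}\label{Nt}
N\le C\tilde N\le C(1+\cD+\cG\log R).
\end{equation}
The first inequality follows by splitting $\Theta$ at $\theta=\sqrt S$. For the second, \eqref{band} with $f=\rho$ gives
\[
H_j:=\int_{A_j}\rho\theta^2k\le C\nu^{-1}j\,\cG_{j-1}\log R .
\]
This settles case (ii). In case (i) it gives $H_j/\log^a(e+S)\le Cj^{1-a}\cG_{j-1}\log R$ when $2^j\le S^2$. When $2^j>S^2$ we have $\int_{A_j}\rho\le CS4^{-j}$. So we may take $m_j=C2^{-3j/2}$, which gains a factor $2^{-j/2}$. Summing over $j$ proves \eqref{Nt}.

\emph{Step 2: the bound for $L$.} Take $\cR$ constant in Lemma \ref{diff}, and put
\[
W=A\log\hat Y+\log S,\qquad\cE=\frac BY+\frac YS .
\]
We have $Y/S\le(X+Z)/S+g$ and $\sqrt{B/S}=\sqrt{B/Y}\sqrt{Y/S}$. For large $A$, \eqref{dS}, \eqref{dY} and \eqref{Nt} give
\begin{equation}\label{dW}
W'+c\,\cE\le Cg\le C+C\cR(\cD+\cG).
\end{equation}
If $W\ge C_2\log R$ with $C_2$ large, then \eqref{aux} gives $Y\ge R$ and $S\le CY^{2/3}$. Hence $\cE\ge cR^{1/3}$, which absorbs the constant term in \eqref{dW}. Thus
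\[
\big((W-C_2\log R)_+\big)'\le C\cR(\cD+\cG).
\]

By \eqref{diss}, $[t_*,T]$ splits into at most $C_\ve$ intervals on which $\int(\cD+\cG)\,dt\le\ve$. On such an interval, starting at $t'$, take $\cR=C_3(R\log R+L(t'))$ with $C_3$ large. This choice is admissible while $L\le\cR/2$. During that time,
\[
L\le C(W+\log R)\le C(L(t')+\log\cR+\ve\cR)\le\cR/4,
\]
provided $C_3$ is large and $\ve$ is small. So this bound holds on the whole interval. Since $L(t_*)\le C\log R$ by \eqref{layer}, induction gives $L\le CR\log R$.

From now on $\cR=CR\log R$. For every interval $I\subset[t_*,T]$,
\begin{equation}\label{ints}
\int_I(g+\cE)\,dt\le C(\cR+|I|),\qquad\int_I\tilde N\,dt\le C(\log R+|I|).
\end{equation}

\emph{Step 3: the acceleration.} We show that
\begin{equation}\label{XN}
\int_I\frac X{\tilde N}\,dt\le C(\cR+|I|)\log R .
\end{equation}
In case (ii) this follows from $X/S\le\cE$. In case (i), fix a level $l\ge2$ and write $k_l=k(l)$. Split $P=P_1+P_2$ with $P_2=\rho(\theta-l)_+$. For large $A$,
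\[
N_l:=\cD-2\int P_2d+A\Big(l^2k_l+\frac H{k_l}\Big)\asymp\cD+l^2k_l+\frac H{k_l}.
\]
Moreover $N\le CN_l$ and $S\le Ck_lN_l$. Insert into \eqref{dD} the identity
\[
\int P_2\xi=\Big(\int P_2d\Big)'-\int_{\{\theta>l\}}\rho\dot\theta\,d+\int P_2d^2 .
\]
We have $\int P_2d^2\le C\int\theta Q\le Cl\cD+Ck_l^{-1}\int KQ$, and \eqref{dH} absorbs the last term. Hence
\[
N_l'+X\le C\big(l+\sqrt{\cD/k_l}\big)\sqrt B+CgN_l\le C(\cE+g)N_l,
\]
where we used $\sqrt B\le\cE\sqrt S\le C\cE\sqrt{k_lN_l}$. Thus $\int_IX/N_l\,dt\le C(\cR+|I|)$ whenever $\log l\le C\cR$.

Now let $l_i=2^{2^i}$. At a given time, take the largest $i$ with $l_i^2k(l_i)\le\sqrt S$, or $i=0$ if there is none. Since $k$ grows at most polynomially, $\log l_i\ge c\log(e+S)$. Therefore $N_{l_i}\le C\tilde N$. Only indices $i\le C\log R$ occur, and summing over them gives \eqref{XN}.

\emph{Step 4: the effective flux.} Let $V=g+\cE+S$. Since $S\le C\cR^a\tilde N$, \eqref{ints} gives $\int_IV\,dt\le R^C(1+|I|)$. Moreover,
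\[
\|G\|_2^2\le R^CV,\qquad X\le V^2,\qquad\|\dot u\|_{H^1}^2\le CV^3 .
\]
By \eqref{log1} with $f=\rho|\dot u|^2$, we have $\int\rho|\dot u|^4\le CV^5\log(RV)$. Hence $\Xi(G)\le R^CV\log(RV)$. Since $gY\le e^{C\cR}$ and $B\le Y\cE$, we also have $\Xi(G)\le e^{C\cR}V^{1/2}$. Use the first bound when $\log V\le2C\cR$, and the second otherwise. This gives $\Xi(G)\le R^CV$.

Apply \eqref{log2} with $M$ a large power of $R$. By \eqref{ell}, \eqref{ints}, \eqref{XN} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Ginf}
\begin{aligned}
\int_I\|G\|_\infty dt&\le C\log R\int_I(\tilde N+RX)^{1/2}dt+1+|I|\\
&\le C\big(R+R|I|^{1/2}+R^{1/2}|I|\big)\log^3R .
\end{aligned}
\end{equation}

\emph{Step 5: the density.} Suppose that $\rho=R$ at some point, where $R>2r_0$. Follow its path back to the last time at which $\rho=R/2$, and call this time interval $I$. Along the path, $P\ge cR/\log R$ by \eqref{floor}. From \eqref{path}, \eqref{layerG}, \eqref{Ginf} and Young's inequality, for large $R$,
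\[
cR^\beta\le\Lambda(R)-\Lambda(R/2)\le\int_I\|G\|_\infty dt-\frac{cR}{\log R}|I|\le CR\log^7R .
\]
Since $\beta>1$, this is impossible once $R\ge R_1$.
\end{proof}

\subsection{Higher-order estimates}\label{high}

We now assume that $\rho\le\bar r<\rho^*$ on $[0,T]$, that $R=\max\{\bar r,R_0\}$, and that $L\le L_0$ on $[t_*,T]$. Constants may also depend on $\bar r$ and $L_0$.

\begin{lemma}\label{h1}
For $\tau>0$, $p<\infty$, and intervals $I\subset[\tau,T]$ with $|I|\le1$,
\[
\sup_{[\tau,T]}\big(\|\theta\|_{H^2}+\|u\|_{W^{1,p}}+X\big)+\int_I\big(\|\dot u\|_{H^1}^2+\|\dot\theta\|_{H^1}^2\big)dt\le C_{\tau,p}.
\]
The constant is independent of $T$, and depends on $\nu$ only through a lower bound.
\end{lemma}

\begin{proof}
For $t\ge\tau/2$, \eqref{layer}, \eqref{ell} and \eqref{dY} bound $X$, $Z$, $\|\na u\|_p$, and the integral of $B$ over unit intervals. Also $\|\nu\Delta K\|_2^2\le C(1+B_1)$.

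The weight $\rho/k$ is bounded and has integral at least $c$. Hence $\|\dot K\|_{H^1}^2\le C(B_1+\|\na\dot K\|_2^2)$. Apply $\partial_t+\div(u\,\cdot)$ to the heat equation and test with $\dot K$. Using \eqref{dQ} and $k'\le Ck$,
\[
\tfrac{c_v}2B_1'+\nu\|\na\dot K\|_2^2\le C\int\rho k\dot\theta^2|\dot K|+C\nu\|\na K\|_4\|\na\dot K\|_2+C(1+\sqrt B)\|\dot K\|_4 .
\]
By \eqref{log1}, the first term on the right is at most $C(1+B_1)\|\dot K\|_{H^1}\log^{1/2}(e+\|\dot K\|_{H^1})$. Therefore
\[
B_1'+c\|\dot K\|_{H^1}^2\le C(1+B)(e+B_1)\log(e+B_1).
\]
Integrate the resulting inequality for $\log\log(e+B_1)$ from a nearby earlier time at which $B_1$ is at most its local average. This bounds $B_1$ on $[\tau,T]$, and then $\int_I\|\dot K\|_{H^1}^2dt$ and $\|K\|_{H^2}$. Composing with $K^{-1}$ gives the estimates for $\theta$.
\end{proof}

\begin{lemma}\label{h2}
For $q>2$, the norms in \eqref{reg} and $\int_0^T\|\na u\|_\infty dt$ are bounded by a constant that also depends on $T,\tau,\nu,q$ and $\|\rho_0\|_{W^{1,q}}$.
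\end{lemma}

\begin{proof}
Let $F=e+\|G\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}+\|\theta\|_{W^{1,q}}$ and $\gamma=1/(q-1)$. Interpolate $\rho\dot u$ and $\na K$ between $L^2$ and $L^{2q}$, and use \eqref{layer} and \eqref{aux}. For $t\le t_*$, the root mean square of $F$ over $[t/2,t]$ is then at most $Ct^{-1+\gamma/2}$. So $F$ is bounded in $L^r(0,T)$ for some $r>1$.

From
\[
h\na d=\na G+\rho\na\theta+(\theta-\lambda'd)\na\rho
\]
we get $\|\na^2u\|_q\le CF(1+\|\na\rho\|_q)$. Also $\|d\|_\infty+\|\omega\|_\infty\le CF$. The differentiated continuity equation and \eqref{bkm} give
\[
\frac d{dt}\log(e+\|\na\rho\|_q)\le CF\log F\,\log(e+\|\na\rho\|_q).
\]
This bounds $\|\na\rho\|_q$ and $\int\|\na u\|_\infty dt$. The formula for $\na d$ and Lemma \ref{h1} then bound $u$ in $L^\infty(\tau,T;H^2)$. The bounds for $u_t$ and $\theta_t$ follow from $f_t=\dot f-u\cdot\na f$. Near $t=0$, \eqref{layer} and \eqref{dH} control $u$ in $L^\infty H^1$ and $\theta$ in $L^2H^1$.
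\end{proof}

\begin{lemma}\label{h3}
Estimate \eqref{decay} holds on $[1,T]$, with constants independent of $T$.
\end{lemma}

\begin{proof}
For $t\ge1$ we have $c\le\theta\le C$. Put $\varrho=\rho-M_0$. The free energy
\[
\mathcal F=\int\Big[\tfrac12\rho|u|^2+c_v\rho\Big(\theta-\theta_\infty-\theta_\infty\log\frac\theta{\theta_\infty}\Big)+\theta_\infty\Big(\rho\log\frac\rho{M_0}-\varrho\Big)\Big]
\]
is comparable to $\int(\rho|u|^2+\rho|\theta-\theta_\infty|^2+\varrho^2)$, and $\mathcal F'=-\theta_\infty\eta$. Energy conservation gives $c_vM_0(\theta_\infty-m)=\frac12\int\rho|u|^2$. Hence $\mathcal F\le C(\eta+\|\varrho\|_2^2)$.

For $\mathcal M=\int\rho u\cdot\na\Delta^{-1}\varrho$ we have $|\mathcal M|\le C\mathcal F$ and
\[
\mathcal M'=\int(P-hd)\varrho+\int\rho u\otimes u:\na^2\Delta^{-1}\varrho-\int\rho u\cdot\na\Delta^{-1}\div(\rho u)\ge c\|\varrho\|_2^2-C\eta .
\]
Here we used $\int P\varrho=\int\theta\varrho^2+M_0\int(\theta-\int\theta)\varrho$. For small $\delta$, the functional $\mathcal F-\delta\mathcal M\asymp\mathcal F$ therefore decays exponentially.

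Since $M_0\|f\|_2^2\le\int\rho f^2+\|\varrho\|_2\|f\|_4^2$, both $u$ and $\theta-\theta_\infty$ decay in $L^2$. So does $\na u$, because $\cD=\int(P-M_0\theta_\infty)d-\int\rho\dot u\cdot u$. Interpolation with Lemma \ref{h1} gives \eqref{decay}.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose first that the data are smooth and $\rho_0>0$. We bound $\rho$ and $L$ on the maximal interval of existence.

Under (A), take $R=\max\{R_0,R_1\}$. By Proposition \ref{power}(i), the density never reaches $R$, and $L\le CR\log R$ for $t\ge t_*$.

Under (B), let $\nu\ge1$ and choose $R$ in the same way from case (ii). As long as $\rho\le R$, Proposition \ref{key} and Lemma \ref{h1} give $\theta\le\theta_1$ for $t\ge t_*$, where $\theta_1$ does not depend on $\nu$. Set $\nu_*=\log^3(e+\theta_1)$. For $\nu\ge\nu_*$, Proposition \ref{power}(ii) applies, and again the density never reaches $R$.

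Under (C), choose $\bar r\in(r_2,\rho^*)$ with $\Lambda(\bar r)>\exp\exp(C\max\{\bar r,R_0\})$, where $C$ is the constant of Proposition \ref{stiff}. That proposition shows that the density never reaches $\bar r$. Proposition \ref{key} then bounds $L$.

In all three cases Section \ref{high} applies, with every $q<\infty$. The bound for $\int\|\na u\|_\infty dt$ keeps $\rho$ away from zero on finite intervals, and \eqref{floor} does the same for $\theta$. By Lemma \ref{local}, the solution is global. Properties \eqref{reg}--\eqref{decay} follow from \eqref{floor} and Lemmas \ref{h1}--\ref{h3}.

For general data, mollify $\rho_0,u_0,\theta_0$ at scale $1/n$ and add $1/n$ to the density. For large $n$, all the preceding constants, including $\nu_*$, can be chosen independently of $n$. By the Arzel\`a--Ascoli and Aubin--Lions theorems, along a subsequence $\rho_n$ converges uniformly on $\T\times[0,T]$, and $(u_n,\theta_n)$ converges in $C([\tau,T];H^1\cap L^\infty)$. This suffices to pass to the limit in \eqref{ns}, and the estimates are inherited by the limit. Finally, the equations bound $(\rho_nu_n)_t$ and $(\rho_n\theta_n)_t$ in $L^2(0,1;H^{-2})$, so \eqref{ic} is attained.
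\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Condition \eqref{lam} was used only on the range of the density. If $\rho\le\bar r$, it holds on $[0,\bar r]$ for some $a_0$, because $\mu>0$ and $\lambda\in C^1$. Proposition \ref{key} then bounds $L$ on $[t_*,T^*)$. Lemmas \ref{h1}, \ref{h2} and \ref{local} give $T^*=\infty$ as above. The bounds \eqref{unif} and the decay \eqref{decay} follow from \eqref{floor} and Lemmas \ref{h1} and \ref{h3}.
\end{proof}

\end{document}
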